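\documentclass{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand\themainthm{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\newcommand\Z{{\mathbb Z}}
\newcommand\Fp{{\mathbb F_p}}
\newcommand\lamp{{\mathcal L}}
\newcommand\T{{\mathcal T}}
\newcommand\Xmix{X_{\mathrm{mix}}}
\newcommand\Xmin{X_{\mathrm{min}}}
\newcommand\val{\operatorname{val}}

\begin{document}
\title{Mixing and minimal aperiodic shifts on lamplighter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every lamplighter group $F\wr\Z$, with $F$ finite and non-trivial, admits a strongly aperiodic SFT that is topologically mixing of all orders, and also a strongly aperiodic SFT that is minimal. We further show that the pullback to $(\Z/2)\wr\Z$ of every sofic $\Z$-shift has a finite-to-one SFT cover. This answers the three questions with which Bartholdi and Salo conclude their study of shifts on the lamplighter group. The main tool is a secret-sharing rule that transmits information through the Cayley graph even when the graph has holes.
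\end{abstract}

\maketitle

\section{Introduction}
A \emph{subshift of finite type} (SFT) on a group is the set of colourings of the group, by a finite alphabet, that obey finitely many local rules. It is \emph{strongly aperiodic} if it is non-empty and the group acts freely on it. Once a group is known to carry such an SFT, the next problem is to find which dynamical behaviours are compatible with aperiodicity.

We study this problem for the lamplighter groups $\lamp=F\wr\Z$, with $F$ a non-trivial finite group. They are the extensions
\[1\longrightarrow\bigoplus_{\Z+\frac12}F\longrightarrow\lamp\stackrel\phi\longrightarrow\Z\longrightarrow1.\]
Cohen~\cite{cohen} constructed SFTs without finite orbits on lamplighter groups. Bartholdi and Salo~\cite{bs} then proved simulation theorems for $(\Z/2)\wr\Z$, and obtained strongly aperiodic SFTs. Their examples are rigid: they write a single aperiodic sequence on the fibres of $\phi$, so arbitrarily distant points of a fibre are correlated. They ask whether an aperiodic SFT can be topologically mixing, and single this out as a question that their methods do not approach.

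Call a subshift \emph{mixing of all orders} if, for all finite patterns $p_1,\dots,p_r$ that occur in it, there is $D$ such that the translates $g_1p_1,\dots,g_rp_r$ occur in a common configuration whenever the $g_k$ are pairwise at distance at least $D$. The case $r=2$ is topological mixing. Our main result is the following.

\begin{mainthm}[= Theorem~\ref{thm:mix2}]\label{thm:mix}
There is a strongly aperiodic SFT on $\lamp$ that is mixing of all orders.
\end{mainthm}

The distance between the patterns must depend on them. Indeed, if a fixed gap always sufficed (strong irreducibility), one could put the same pattern on two distant slabs $\phi^{-1}[i,j]$ and repeat the part between them, producing a configuration with non-trivial stabilizer.

Bartholdi and Salo also ask for a \emph{minimal} example, one in which every orbit is dense.

\begin{mainthm}[= Theorem~\ref{thm:min2}]\label{thm:min}
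There is a minimal strongly aperiodic SFT on $\lamp$.
\end{mainthm}

The closest earlier result is the SFT $X_{\mathrm{tree}}$ of~\cite{bs}, which is minimal and on which $\ker\phi$ acts freely, but which has points fixed by elements of infinite order. On $\Z^2$, mixing can be obtained by distorting the grid~\cite{gs}, and minimality by refining the fixed-point construction~\cite{dr}. Our proofs use neither method.

Their remaining question concerns the pullback $\phi^*(Y)=\{y\circ\phi\mid y\in Y\}$ of the full shift $Y=\{0,1\}^\Z$. They show that it is not of \emph{almost finite type}, meaning that it has no almost everywhere one-to-one SFT cover, and ask whether some finite-to-one cover of it is. The cover can even be taken of finite type.

\begin{mainthm}[= Theorem~\ref{thm:cover2}]\label{thm:cover}
Let $F=\Z/2$, and let $Y$ be a sofic $\Z$-shift. Then $\phi^*(Y)$ has an SFT cover with fibres of bounded size. For $Y=\{0,1\}^\Z$ there is a $32$-to-$1$ SFT cover.
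\end{mainthm}

The SFTs of Theorems~\ref{thm:mix} and~\ref{thm:min} are different, and we have not found one with both properties.

\subsection{Strategy}
The Cayley graph of a lamplighter group is a horocyclic product of two trees, and the first task is to force a label to depend on only one of the two coordinates. We do this with Shamir's secret-sharing scheme~\cite{shamir}: the label of a tree vertex can be recovered from the labels of any two of its children. The redundancy lets the rule work when some edges are missing.

Given labelled trees, a ray in the first tree and a ray in the second determine a vertical segment, and hence an interval of heights. These segments carry a computation indexed by the half-plane of all intervals. The rays correspond to the corooted trees of~\cite{bs}; a simulation of planar tilings in the presence of a seed was given in~\cite{bs0}.

For Theorem~\ref{thm:mix} we allow the graph to be cut into regions, each with its own aperiodic sequence, checked by Kari's deterministic tileset~\cite{kari}. A region may have holes, which are filled by unrelated regions; compare the tilings with holes in~\cite{drs}. Mixing comes from placing the given patterns in different holes. Two points need care. An infinite nest of regions could be periodic, and we exclude this by bounding the height of a hole in terms of its distance to the boundary of the surrounding region. Secondly, \emph{every} pattern must fit in a finite hole, including patterns taken from degenerate limit configurations. This is Proposition~\ref{prop:closing}.

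For Theorem~\ref{thm:min} the segments run a binary counter. Infinite rays may carry data unrelated to the counter, so we lay out the counter in such a way that all such data also appear on long finite rays. Theorem~\ref{thm:cover} is a short computation with commuting lamps.

\section{Definitions and notations}
\subsection{The lamplighter groups}
We work mostly in the subgroup $G=\phi^{-1}(2\Z)$ of index two. It is isomorphic to $K\wr\Z$ for $K=F^2$, a group of order $q\ge4$. We number the elements of $K$ arbitrarily as $0,1,\dots,q-1$, call them \emph{digits}, and view these numbers in $\Fp$ for a fixed prime $p\ge q$.

An element of $G$, or \emph{vertex}, is a pair $v=(f,n)$. Here $n\in\Z$ is the \emph{height}, and the finitely supported map $f\colon\Z+\frac12\to K$ lists the \emph{lamps}. The $q$ \emph{upper neighbours} of $v$ are the vertices $v'=(f',n+1)$ such that $f'=f$ away from $n+\frac12$. We write $v\to v'$ for such an edge. This is a Cayley graph on which $G$ acts from the left; the element $(f,0)$ multiplies the lamps on the left by $f$.

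The \emph{coordinates} of $v$ are $x(v)=(f|_{<n},n)$ and $y(v)=(f|_{>n},n)$. They range over trees $\T_1$ and $\T_2$. A vertex of $\T_1$ has $q$ children one step higher, and a vertex of $\T_2$ has $q$ children one step lower. In each tree, any two vertices have a common ancestor. We identify $G$ with the set of pairs $(x,y)$ of equal height. Going up an edge replaces $x$ by a child and $y$ by its parent.

A \emph{tetrahedron} over an interval $[i,j]\subseteq\Z$, possibly infinite, is a connected component of the set of vertices with height in $[i,j]$. It is obtained by fixing the lamps outside the interval. If $i$ is finite, its \emph{bottom} vertices, those of height $i$, share their first coordinate, the \emph{lower root}. If $j$ is finite, its \emph{top} vertices share their second coordinate, the \emph{upper root}. The edges leaving a tetrahedron are those going down from its bottom and up from its top.

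The \emph{dual} of a rule or statement is obtained by exchanging up with down and the index $1$ with $2$.

\subsection{Subshifts and finite index}
Groups act on configurations by $(g\xi)(h)=\xi(g^{-1}h)$. We use two standard ways of passing from $G$ to $\lamp$; compare~\cite{cp}.

\begin{lem}\label{lem:index}
Let $X$ be an SFT on $G$.
\begin{enumerate}
\item If $X$ is strongly aperiodic and mixing of all orders, then $\lamp$ has an SFT with the same properties.
\item If $X$ is strongly aperiodic and minimal, then $\lamp$ has an SFT with the same properties.
\item If $X$ maps $G$-equivariantly onto an $\lamp$-subshift $Y$ with fibres of size at most (or exactly) $k$, then $Y$ has an SFT cover with fibres of size at most (or exactly) $2k$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), put independent configurations of $X$ on the two cosets of $G$. Mixing holds on each coset separately. A non-trivial element of $G$ fixes no configuration, and an element outside $G$ has a non-trivial square in $G$.

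For (2) and (3), put a configuration of $X$ on one coset and a new blank symbol on the other. This SFT is $X\sqcup tX$ for any $t\notin G$. It inherits freeness and minimality, and every $G$-map on $X$ extends to an $\lamp$-map on it.
\end{proof}

\section{Broadcasting information}
\subsection{Potentials}
We begin with the simplest form of broadcast, which is all that Theorem~\ref{thm:cover} requires.

\begin{lem}\label{lem:potential}
Let $K=(\Z/2)^2$, written additively. Consider the SFT of pairs $c\colon G\to\Z/2$ and $a\colon G\to K$ such that
\[a(v')-a(v)=c(v)\,\kappa\]
for every edge $v\to v'$, where $\kappa$ is the change of lamp along the edge. In this SFT, $c$ depends only on the height, and each function of the height occurs for exactly four choices of $a$.
\end{lem}
\begin{proof}
Taking $\kappa=0$ shows that $a(f,n)=a(f)$ is independent of $n$. Write $\kappa_n$ for the function with the single lamp $\kappa$ at $n+\frac12$. The rule then reads $a(f+\kappa_n)-a(f)=c(f,n)\kappa$. Given $\kappa\ne0$, choose $\lambda\notin\{0,\kappa\}$. Computing $a(f+\kappa_m+\lambda_n)-a(f)$ in both orders gives, for all $m,n$,
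\[\big(c(f+\kappa_m,n)-c(f,n)\big)\lambda=\big(c(f+\lambda_n,m)-c(f,m)\big)\kappa.\]
Since $\kappa$ and $\lambda$ are linearly independent, both sides vanish. Thus $c(f,n)=c_n$ is independent of $f$. Conversely, for given $(c_n)$ the solutions are $a(f)=a_0+\sum_nc_nf(n+\frac12)$ with $a_0\in K$.
\end{proof}

\subsection{Frames}
We return to an arbitrary $K$. Let $V$ be a finite $\Fp$-vector space, and label each vertex with two \emph{records} $r_1=(o_1,s_1)$ and $r_2=(o_2,s_2)$ in $V\times V$. We call $s_1,s_2$ the \emph{shares}. The vectors $o_1,o_2$ encode finitely many fields. Among them, $o_1$ contains a digit $d_1$ and tells whether the vertex is a \emph{floor}. Dually, $o_2$ contains a digit $d_2$ and tells whether the vertex is a \emph{ceiling}.

An edge $v\to v'$ is a \emph{wall} if $v$ is a ceiling or $v'$ is a floor. Otherwise it is \emph{open}, and $v'$ is an \emph{open upper neighbour} of $v$.

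\begin{defn}[Frames]
The labelling is a \emph{frame} if the following local rules and their duals hold.
\begin{itemize}
\item[(F1)] Every vertex has at most one floor among its upper neighbours, and a ceiling has none.
\item[(F2)] For a vertex of height $n$, the digits $d_1$ of its open upper neighbours are obtained from their lamps at $n+\frac12$ by left multiplication with a common element of $K$. In particular these digits are distinct.
\item[(F3)] For every open edge $v\to v'$ we have $s_1(v')=s_1(v)+d_1(v')\,o_1(v)$.
\end{itemize}
A \emph{region} is a connected component of the graph of open edges. Its \emph{range} is its interval of heights.
\end{defn}

\begin{prop}\label{prop:frame}
Let $R$ be a region of a frame, with range $[i,j]$. The floors of $R$ are its vertices of height $i$, and its ceilings are those of height $j$. On $R$, the record $r_1$ depends only on the first coordinate, and $r_2$ only on the second. A field that belongs to both records depends only on the height.
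\end{prop}
\begin{proof}
All paths in this proof consist of open edges. We prove the following statement together with its dual, by induction on $k$:
\begin{center}
$(S_k)$\quad\emph{all ascending paths of length $k$ from a given vertex end with the same $r_2$.}
\end{center}
The case $k=0$ is trivial. Let two such paths lead from $v$ to $z$ and $z'$, so $y(z)=y(z')$. By the dual statements for lengths less than $k$, a descending path of length less than $k$ from $z$ or $z'$ never ends at a floor. So we can descend $k$ steps from $z$ and $z'$ simultaneously, through the same vertices of $\T_2$: at each step at least $q-2\ge2$ children are available to both paths. The two descents end at the same vertex, since both end with first coordinate $x(v)$. By $(S_{k-1})$, the vertices they reach after their first step have the same $r_2$.

We can do this for two different first steps. Thus $z$ has two open lower neighbours whose records $r_2$ equal those of two open lower neighbours of $z'$. They have distinct digits $d,d'$ and shares $s+do$ and $s+d'o$, where $(o,s)=r_2(z)$. These data determine $(o,s)$, so $r_2(z)=r_2(z')$.

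It follows that all maximal ascending paths from a vertex end at a ceiling at the same height, or else all are infinite. This height does not change along an open edge. This proves the claim about ceilings, and dually about floors.

Next let $(x,y),(x,y')\in R$. A path joining them passes over the nearest common ancestor of $y$ and $y'$, whose height therefore lies in the range. Ascend to that height from both vertices, through the same vertices of $\T_1$. The two paths meet, so the dual of $(S_k)$ gives $r_1(x,y)=r_1(x,y')$.

Finally, a path between two vertices of height $n$ splits into excursions above and below $n$. The ends of an excursion above $n$ have the same first coordinate, and those of an excursion below $n$ have the same second coordinate. This gives the last claim.
\end{proof}

So a region $R$ labels the subtrees $x(R)\subseteq\T_1$ and $y(R)\subseteq\T_2$. By (F2) the digit of one child determines the digits that its siblings would have. We therefore regard $d_1$ as defined on all children of the vertices of $x(R)$ below the top of the range, and dually for $d_2$.

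An open edge $v\to v'$ is \emph{straight} if $d_2(v)=d_1(v')=0$. A \emph{segment} is a maximal path of straight edges, possibly a single vertex. By (F2) the segments are vertical, and they partition $G$.

\section{The SFT $\Xmix$}
\subsection{Valid words}
Given a partial binary operation $*$ on a set, we evaluate words over that set by $\val(c)=c$ and
\begin{equation}\label{eq:trellis}
\val(c_m\cdots c_N)=\val(c_m\cdots c_{N-1})*\val(c_{m+1}\cdots c_N),
\end{equation}
whenever the right side is defined. This is a trellis automaton in the sense of~\cite{cgs}.

We use the following theorem of Kari~\cite{kari}: \emph{there is a finite set $B$ of Wang tiles that tiles the plane, but not periodically, and in which every tile is determined by its north and west colours.} Let $b*b'$ be the tile, if any, that fits east of $b$ and south of $b'$. A diagonal of a tiling is a bi-infinite word all of whose factors have a value. No periodic word has this property. Otherwise it would generate a tiling of a half-plane whose diagonals have a common period; two of them would coincide, giving a periodic tiling of the plane.

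A \emph{letter} consists of a tile $b\in B$, a bit $w$, and two flags, ``floor'' and ``ceiling''. We require $w=0$ if either flag is set. A finite or infinite word of letters is \emph{valid} if each finite factor, of length $\ell$ say, satisfies the following:
\begin{itemize}
\item its word of tiles has a value;
\item if it begins with a floor, then one of its last $\lceil\ell/2\rceil$ letters has $w=0$;
\item if it ends with a ceiling, then one of its first $\lceil\ell/2\rceil$ letters has $w=0$.
\end{itemize}
A \emph{window} of a word is a maximal interval on which $w=1$. We record two consequences of the definition, which also hold dually.
\begin{itemize}
\item[(V1)] A valid word that begins with a floor has no infinite window.
\item[(V2)] The condition on factors beginning at a given floor is preserved if bits $w$ are changed from $1$ to $0$. It holds if all windows lie in an interval of $\ell$ letters that starts more than $\ell$ steps after this floor.
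\end{itemize}

\begin{lem}\label{lem:trellis}
There are a finite set $\Sigma$ containing the letters, and a partial operation $*$ on $\Sigma$, such that a finite word of letters has a value if and only if it is valid.
\end{lem}
\begin{proof}
For a word $u$ of length $\ell$, let $H(u)$ state that its last $\lceil\ell/2\rceil$ letters have $w=1$. If $\ell$ is even, then $H(u)$ is $H$ of $u$ without its first letter. If $\ell\ge3$ is odd, then $H(u)$ holds when the last letter has $w=1$ and $H$ holds for $u$ without its last letter.

Let the value of $u$ list the value of its word of tiles, its first and last letters, the parity of $\ell$, and the truth values of $H(u)$ and of its dual. This list can be computed by~\eqref{eq:trellis}. Leave the product undefined when one of the three conditions fails.
\end{proof}

\subsection{The rules}
A configuration of $\Xmix$ is a frame with
\[o_1=(d_1,\mu_1,c),\qquad o_2=(d_2,\mu_2,c),\]
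together with a further label $\lambda$ at each vertex. Here $\mu_1,\mu_2$ are bits, called \emph{marks}. The letter $c$ is common to both records, and its flags specify the floors and ceilings. The label $\lambda$ is either one of two \emph{blanks} $\downarrow,\uparrow$, or a pair $(\alpha,\beta)\in\Sigma^2$ for which $\alpha*\beta$ is defined.

The \emph{value} of a vertex with $d_1=d_2=1$ is its letter $c$. Any other vertex has value $\alpha*\beta$ if $\lambda=(\alpha,\beta)$, and has no value if $\lambda$ is blank.

We impose the following local rules and their duals. Duality also exchanges $\downarrow$ with $\uparrow$, and $\alpha$ with $\beta$.
\begin{itemize}
\item[(M1)] Floors have $d_1=1$.
\item[(M2)] Every vertex has $\mu_1\le w$ and $\mu_1\mu_2=0$. Let $v\to v'$ be open, with $w(v')=1$. If $w(v)=1$ then $\mu_1(v')=\mu_1(v)$. If $w(v)=0$ then $\mu_1(v')=1$ exactly when $d_1(v')=2$.
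\item[(M3)] A vertex $v$ that is not a ceiling has a floor among its upper neighbours if and only if $w(v)=0$ and its open upper neighbours have $\mu_2=1$.
\item[(M4)] The label $\lambda$ is constant along straight edges.
\item[(M5)] Suppose $d_1(v)=1$ and $d_2(v)=0$. Then $\lambda(v)\ne{\downarrow}$. If $\lambda(v)=(\alpha,\beta)$, and the open upper neighbour of $v$ with $d_1=1$ has a value, then that value is $\beta$.
\end{itemize}
When (M3) produces a floor, the open upper neighbours have $\mu_1=0$, so by (M2) the missing digit is $2$. Hence a step to a child with any other digit is always open, as long as it stays in the range of the region. In particular, a vertex is the bottom end of its segment exactly when $d_1\ne0$, and the top end exactly when $d_2\ne0$.

\subsection{The structure of configurations}
Fix a configuration of $\Xmix$. By Proposition~\ref{prop:frame}, the letters of a region form a word $(c_n)$ indexed by its range, which we call its \emph{row}. A segment is \emph{active} if it is finite, with $d_1=1$ at its bottom end and $d_2=1$ at its top end.

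\begin{lem}\label{lem:valid}
The row of every region is valid. An active segment with heights $[m,N]$, where $m<N$, has label
\begin{equation}\label{eq:label}
\lambda=\big(\val(c_m\cdots c_{N-1}),\ \val(c_{m+1}\cdots c_N)\big).
\end{equation}
\end{lem}
\begin{proof}
We show by induction on $N-m$ that the vertices of an active segment have value $\val(c_m\cdots c_N)$. This is the definition if $m=N$. If $m<N$, then (M5) and its dual exclude both blanks. Apply (M5) at the bottom end. The neighbour with $d_1=1$ starts a segment that follows the same vertices of $\T_2$, so this segment is active with heights $[m+1,N]$. This determines $\beta$, and dually $\alpha$.

It remains to find an active segment for every $[m,N]$ in the range. There is a vertex of height $N$ with $d_2=1$: take a ceiling, or step down from height $N+1$ with digit $1$. Descend from it with digits $0$ to height $m$. If the vertex reached is not a floor, step down with digit $0$ and back up with digit $1$. We are now at the bottom end of the required segment.
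\end{proof}

The \emph{hull} $Q(R)$ of a region $R$ is the tetrahedron over its range that contains it. The \emph{islands} of $R$ are the connected components of $Q(R)\setminus R$.

\begin{lem}\label{lem:island}
Every island of $R$ is a tetrahedron over a window of the row of $R$. Its bottom vertices are floors and its top vertices are ceilings. It has at least one root, and its roots have digit $2$ in the labelling by $R$. If the window is $[i,\infty)$, then all vertices of $\T_2$ of height at least $i$ are marked by $R$, and dually.
\end{lem}
\begin{proof}
The island is joined to $R$ by a wall inside $Q(R)$. By duality, assume that this wall is $v\to v'$ with $v=(x^-,y)\in R$. Then $v$ is not a ceiling, so $v'$ is a floor. By (M3), a window $[i,j]$ starts at the height of $v'$, the parent of $y$ is marked, and $x_0=x(v')$ has digit $2$. Let $Q$ be the tetrahedron over $[i,j]$ containing $v'$. Note that all edges at vertices of $R$ with height in $[i,j]$ are open, since these vertices have $w=1$.

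Let $(x^-,\tilde y)$ be a lower neighbour of the bottom of $Q$. The vertices $y,\tilde y$ have a common ancestor with height in $[i,j]$. Ascend from $v$ with digits $0$ to that height, and descend to $(x^-,\tilde y)$. This shows that $(x^-,\tilde y)\in R$, and by (M2) that the ancestors of $\tilde y$ in the window are marked. By (M3), the upper neighbour of $(x^-,\tilde y)$ over $x_0$ is a floor.

Suppose $j$ is finite. The upper root $y_0$ of $Q$ is marked, so it has digit $2$. Ascend from $v$ with digits $0$ to height $j+1$, and descend with digits $0$ to height $i-1$. We are again over $x^-$, but the second coordinates along the descent are unmarked. So we may now ascend through $x_0$, and through any of its descendants, to height $j+1$. Thus all upper neighbours of the top of $Q$ lie in $R$, and the descendants of $x_0$ in the window are marked. By the dual of (M3), the top vertices of $Q$ are ceilings.

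We have shown that every edge leaving $Q$ is a wall and ends in $R$. Hence $Q$ is disjoint from $R$, and is the island in question.
\end{proof}

\begin{lem}\label{lem:nest}
Every island is the hull of a region. The hull of every region with range different from $\Z$ is an island of a unique region, its \emph{parent}. Moreover, one of the following holds:
\begin{enumerate}
\item every finite subset of $G$ lies in a finite hull;
\item there is exactly one region with range $\Z$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $R$ have range $[i,j']$, where by duality $i$ is finite, and let $v'$ be a floor of $R$. A lower neighbour of $v'$ is not a ceiling, so $v'$ is a bottom vertex of an island $Q$ of that neighbour's region. Say $Q$ lies over $[i,j]$. No open edge leaves $Q$, so $R\subseteq Q$ and $j'\le j$.

Suppose $j'<j$. By the dual argument, $R$ lies in an island of the region $R''$ of an upper neighbour of one of its ceilings. That neighbour is in $Q$, so $R''\subseteq Q$. Since floors have $w=0$, all windows of $R''$ lie strictly above $i$. This is impossible, because $R$ has a vertex of height $i$. Therefore $Q(R)=Q$.

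Applying this to a bottom or top vertex of an island shows that every island is a hull. The parent is unique because it contains all the outside neighbours of the hull.

By (V1), a region with half-infinite range has only finite islands. So the parent of a region with half-infinite range has range $\Z$. Now take successive parents of any region. The range grows at each finite end at every step. Either all the hulls are finite and they exhaust $G$, or we reach a region with range $\Z$. In the second case every other region lies in one of its islands, and so has a smaller range.
\end{proof}

\subsection{Sealed patterns}
A pattern on a finite tetrahedron is \emph{sealed} if its bottom vertices are floors, its top vertices are ceilings, and the rules hold when the edges leaving the tetrahedron are ignored. Every finite island carries a sealed pattern.

We build sealed patterns and configurations as follows. Let $Q$ be a finite tetrahedron, or all of $G$. Choose
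\begin{itemize}
\item a valid row on the heights of $Q$, with finite windows, whose only flags are a floor at the lowest height and a ceiling at the highest when $Q$ is finite;
\item digits on $x(Q)$ and $y(Q)$, related among siblings as in (F2), and equal to $1$ at the roots of $Q$;
\item the share of one vertex of $x(Q)$ and of one vertex of $y(Q)$.
\end{itemize}
The recursions in (M2) and (F3) then determine marks and shares on both trees. The vertices with both coordinates marked form the tetrahedra over windows whose two roots have digit $2$. Call these the \emph{holes}.

Give every other vertex the records of its coordinates. Label the active segments with more than one vertex by~\eqref{eq:label}. Label each remaining segment $\uparrow$ if it has a bottom end with $d_1=1$, and $\downarrow$ otherwise.

\begin{lem}\label{lem:build}
If the holes are filled with arbitrary sealed patterns, the result is a sealed pattern on $Q$, or a configuration of $\Xmix$ when $Q=G$.
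\end{lem}
\begin{proof}
The edges that leave the holes are exactly the walls demanded by (M3) and its dual. A vertex outside the holes has at most one upper and one lower neighbour in them. The only rules involving both ends of a wall are (F1), (M3) and their duals, so the contents of the holes are subject to no further constraint. The other rules hold by construction.
\end{proof}

Taking a row without windows, we see that $\Xmix$ is non-empty and that every finite tetrahedron carries a sealed pattern.

\begin{prop}\label{prop:closing}
For every $\xi\in\Xmix$ and every finite $P\subset G$, the pattern $\xi|_P$ extends to a sealed pattern.
\end{prop}
\begin{proof}
In case~(1) of Lemma~\ref{lem:nest}, take a finite hull containing $P$. For case~(2) we prove the following claim.

\smallskip
\emph{Let $R$ be a region with infinite range, and let $P\subset Q(R)$ be finite and non-empty. Then $\xi|_P$ extends to a sealed pattern. If the range is $[i,\infty)$, this pattern can be taken over $[i,j]$ for every sufficiently large $j$, and dually.}
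\smallskip

We prove it first for half-infinite ranges and then for the range $\Z$, by the same argument. Call an end of the range \emph{free} if it is infinite.

Choose a finite tetrahedron $Q_1\subseteq Q(R)$ that contains $P$, meets $R$, and reaches the non-free end of the range if there is one. Take it so large that it contains all finite islands of $R$ meeting $P$, and all ends of segments meeting $P\cap R$. Let $Q_0$ be the tetrahedron obtained by extending $Q_1$ by one level at each free end.

If the range is $\Z$, finitely many half-infinite islands $Q'$ may meet $P$. Enlarging $Q_1$, we may assume that it reaches the finite end of each. By the half-infinite case of the claim, we may also assume that each $\xi|_{P\cap Q'}$ extends to a sealed pattern on the tetrahedron $Q'\cap Q_0$.

Let $Q_0$ have $\ell$ levels. Extend it at each free end by any number of levels greater than $\ell$, to obtain $Q$. We apply Lemma~\ref{lem:build} to $Q$, with the following data.

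\emph{The row.} Keep the tiles of the row of $R$. Keep the bits $w$ at the heights of $Q_0$, set $w=0$ elsewhere, and flag the two ends. This row is valid by (V2).

\emph{The digits.} On $x(Q_0)$ and $y(Q_0)$ keep the digits given by $R$ where they are defined, with one exception. At a free end, the root of $Q_0$ gets digit $2$ if it is marked by $R$, and digit $3$ otherwise. Complete the digits in any permitted way.

\emph{The shares.} Keep the shares given by $R$ at the roots of $Q_1$.

The exceptional digits are chosen so that the roots of $Q_0$ keep their marks, even where a window has been cut short. By (M2), all coordinates of vertices of $R\cap Q_0$ then keep their marks, so no such vertex lies in a hole. By (F3), the records on $R\cap Q_1$ are those of $\xi$.

If $Q'$ is an island meeting $P$, then $Q'\cap Q_0$ is a tetrahedron over a window of the new row. By Lemma~\ref{lem:island} both of its roots have digit $2$, so it is a hole. Fill it with a sealed pattern extending $\xi|_{P\cap Q'}$, and fill the other holes arbitrarily. We now have a sealed pattern on $Q$ that agrees with $\xi$ on $P$, except possibly in the labels $\lambda$ on $P\cap R$.

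Each new segment through $P\cap R$ coincides inside $Q_1$ with a segment of $\xi$. It has the same ends, except that where the old segment was infinite, the new one stops at the boundary of $Q_0$ with digit $2$ or $3$. So it is active exactly when the old one was. Restore the old label on each of these segments. By~\eqref{eq:label}, this changes no label on an active segment with more than one vertex, and no value on any active segment.

It remains to check (M5), the dual being symmetric. Let $v$ have $d_1=1$ and $d_2=0$, let $v'$ be its open upper neighbour with $d_1=1$, and let $\sigma,\sigma'$ be their segments. Their top ends have the same second coordinate, so both are active or neither is. If both are, nothing has changed. Suppose neither is. If $\sigma$ misses $P$, its label is $\uparrow$ and the rule holds. If $\sigma$ meets $P$, then $v\in Q_1$ carries the same symbol as in $\xi$, so $\lambda(v)\ne{\downarrow}$. Moreover $v'$ has a value only if $\sigma'$ meets $P$. In that case $v'$ too carries the same symbol as in $\xi$, and the rule holds because it holds in $\xi$.
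\end{proof}

\section{The SFT $\Xmin$}
\subsection{The rules}
A configuration of $\Xmin$ is a frame without floors or ceilings, with $V=\Fp$, $o_1=d_1$ and $o_2=d_2$. In addition, each vertex carries five pairs of bits $e_1,e_2,u_1,u_2,\lambda$. We write a pair as $e=(e',e'')$.

Let $v^0$ be the lower neighbour of $v$ with $d_2=0$, and define the \emph{carry} $\gamma(v)=e_2'(v^0)+e_2''(v)\bmod2$. We impose the following rules for every vertex $v$ and edge $v\to v'$, together with the duals of (N2) and (N3).
\begin{itemize}
\item[(N1)] If the edge crosses position $m$, then $d_2(v)$ and $d_1(v')$ are obtained from the lamps of $v$ and $v'$ at $m$ by left multiplication with the same element of $K$.
\item[(N2)] If $d_1(v')=0$ then $u_1(v')=u_1(v)$. Otherwise $u_1(v')=e_1(v)$.
\item[(N3)] The label $\lambda$ is constant along straight edges, and $\lambda(v)=e_1(v)$ if $d_2(v)\ne0$.
\item[(N4)] If $d_1(v')=0$ then $e_1'(v')=e_1''(v)$. Otherwise $e_1'(v')=1$.
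\item[(N5)] We have $\gamma(v^0)=\gamma(v)\,e_2'(v^0)$, and $\gamma(v)=1$ if $d_2(v)\ne0$.
\end{itemize}

\subsection{The structure of configurations}
There is a single region, so digits and shares are functions on $\T_1$ and $\T_2$. A \emph{ray} in either tree consists of a vertex with non-zero digit, its \emph{start}, followed by its successive descendants with digit $0$. For a $2$-adic integer $z$, write $[z]_k$ for its $k$th bit, and set $[z]_{-1}=1$.

\begin{lem}\label{lem:counter}
In every configuration of $\Xmin$, the fields $e_1,u_1$ depend only on the first coordinate, and $e_2,u_2$ only on the second. Moreover there are a unique $\omega\colon\Z+\frac12\to K$ and a unique $2$-adic integer $z$ with the following properties.
\begin{enumerate}
\item The element of $K$ in {\rm(N1)} is $\omega(m)$.
\item Let $m\le N$ and $k=N-m$. The value of $e_1$ at height $N$ on any ray of $\T_1$ starting at height $m$, the value of $e_2$ at height $m$ on any ray of $\T_2$ starting at height $N$, and the label of any segment with heights $[m,N]$ are all equal to
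\[\Phi(m,N)=\big([z+N]_{k-1},\ [z+N+1]_k\big).\]
\end{enumerate}
Furthermore $\Xmin$ is non-empty.
\end{lem}
\begin{proof}
The paths that ascend with digits $0$ from $(x,y)$ and $(x,y')$ meet, so $u_1$ depends only on $x$ by (N2). Since $e_1$ is the value of $u_1$ at the child with digit $1$, the same holds for $e_1$.

Any vertex of $\T_2$ of height $m-\frac12$ and any vertex of $\T_1$ of height $m+\frac12$ occur as $y(v)$ and $x(v')$ for some edge $v\to v'$. This gives~(1).

Any ray of $\T_1$ starting at $m$ and any ray of $\T_2$ starting at $N$ determine a segment. By (N3) and its dual, the three values in~(2) agree for this pair of rays. They are therefore independent of the rays; call the common value $\Phi(m,N)$.

Let $Z_N$ be the $2$-adic integer with bits $[Z_N]_k=\Phi'(N-k-1,N)$. On a ray of $\T_2$ starting at $N$, rule (N5) says that $\gamma$ at height $N-k$ is the carry into position $k$ in the addition $Z_N+1$. Hence $\Phi''(N-k,N)=[Z_N+1]_k$. On the other hand, (N4) gives $\Phi'(N,N)=1$ and $\Phi''(N-k,N)=\Phi'(N-k,N+1)=[Z_{N+1}]_k$. So $Z_{N+1}=Z_N+1$, and~(2) holds with $z=Z_0$.

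For non-emptiness, choose $\omega$ never equal to the digit $0$. Lamps have finite support, so every tree vertex then lies on a ray. For any $z$, define $e_1,e_2,\lambda$ by~(2), define $u_1,u_2$ by (N2) and its dual, and define the shares by (F3) and its dual. All the rules hold.
\end{proof}

A tree vertex may have digit $0$ along with all its ancestors. It then lies on no ray, and its fields need not be determined by $z$. The next result shows that this produces no new finite patterns.

\begin{prop}\label{prop:recurrent}
For all $\xi,\eta\in\Xmin$, every finite pattern of $\xi$ occurs in $\eta$.
\end{prop}
\begin{proof}
After a translation, assume that the pattern is supported in a tetrahedron $Q_1$ over $[1,\ell-1]$. Let $Q\supset Q_1$ be the tetrahedron over $[0,\ell]$. Let $\rho_1$ and $\rho_2$ be the tree paths of length $\ell$ that start at the roots of $Q$ and follow the digit $0$.

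Given the digits of $Q$ other than those of its roots, the fields $e_1,e_2,u_1,u_2,\lambda$ on $Q$ are determined by
\begin{itemize}
\item[(a)] the class of $z$ modulo $2^{\ell+1}$;
\item[(b)] the values of $e_2$ on $\rho_2$;
\item[(c)] the values of $e_1$ on $\rho_1$;
\item[(d)] the label of the straight path with coordinates $\rho_1,\rho_2$;
\item[(e)] the values of $u_1$ and $u_2$ at the roots.
\end{itemize}
Indeed, (a) gives $e_1,e_2$ off these two paths, by Lemma~\ref{lem:counter}. Then (N2) gives $u_1,u_2$. Every segment meeting $Q$, other than the one in (d), has an end in $Q$ where (N3) or its dual gives its label.

We look for the same data in $\eta$, on a tetrahedron $Q'$ over $[n,n+\ell]$. We choose its lower and upper roots so that the digits on the paths leading to them from their ancestors end respectively in
\[1\,0^{k_3}\,1\,0^{k_1}\qquad\text{and}\qquad1\,0^{k_4}\,1\,0^{k_2},\]
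for integers $k_2\ll k_1\ll k_3\ll k_4$. Then (a)--(e) become conditions on $\zeta=z(\eta)+n$.

Prolong $\rho_2$ by one step. Let $a_0,\dots,a_{\ell+1}$ be the values of $e_2'$ along it in $\xi$, and let $\gamma_0$ be the carry at its first vertex. We have $\gamma_0a_0=\gamma_0$: this follows from (N5) if the upper root of $Q$ has digit $0$, and otherwise $a_0=1$. Choose $k_2\ge\ell+3$ with
\[z(\xi)+\ell+k_2\equiv-1\pmod{2^{\ell+1}}.\]
Require the bits of $Z=\zeta+\ell+k_2$, starting from position $0$, to be
\[1^{k_2-2},\ \gamma_0,\ a_0,\dots,a_{\ell+1}.\]
This gives (a). The carry into position $k_2$ in $Z+1$ is $\gamma_0a_0=\gamma_0$. By (N5) all later carries on $\rho_2$ agree as well, and so do the bits $e_2''$. This gives (b).

By (N4), condition (c) amounts to prescribing the bits $[\zeta+t]_{k_1+t-1}$ for $0\le t\le\ell+1$. Condition (d) prescribes bits of two fixed translates of $\zeta$, at positions $k_1+k_2+\ell-1$ and $k_1+k_2+\ell$. Condition (e) does the same at positions $k_3-1,k_3,k_4-1,k_4$. All these positions are distinct and greater than $k_2+\ell$. Adding $2^k$ to $\zeta$ flips bit $k$ of every translate of $\zeta$, and preserves the lower bits. So the conditions can be met one at a time, in increasing order of position. They involve finitely many bits of $\zeta$, hence hold for some $n\in\Z$.

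It remains to match the shares. Along a tree edge, the share increases by the product of the digits at its two ends. Fix a vertex of $\T_1$ at the appropriate height, and take as lower root of $Q'$ its descendant along the digits
\[0^{3(p-1-t)}\,(011)^t\,0\,1\,0^{k_3}\,1\,0^{k_1},\qquad0\le t<p.\]
The share increases by $t$ along this path, and is passed unchanged to all children of the root. Choose $t$ so that it equals the share of the lower root of $Q_1$ in $\xi$. Choose the upper root of $Q'$ in the same way.

By Lemma~\ref{lem:counter}(1), some $g\in G$ maps $Q$ onto $Q'$ and carries the digits of $\xi$ to those of $\eta$, except possibly at the roots. Then $g\xi$ and $\eta$ agree on $gQ_1$.
\end{proof}

\section{Proofs of the main statements}

\begin{thm}[= Theorem~\ref{thm:mix}]\label{thm:mix2}
There is a strongly aperiodic SFT on $\lamp$ that is mixing of all orders.
\end{thm}
\begin{proof}
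By Lemma~\ref{lem:index}, it suffices to prove both properties for the non-empty SFT $\Xmix$ on $G$.

\emph{Aperiodicity.} Let $g$ fix $\xi\in\Xmix$. We first find a region $R$ with $gR=R$. In case~(2) of Lemma~\ref{lem:nest}, take the region with range $\Z$. In case~(1), take $R$ with finite hull containing $1$ and $g$. A vertex in the hull of a region lies either in that region or in one of its islands. By induction on the length of the range, both $R$ and $gR$ therefore occur in the chain of successive parents that starts at the region of $g$. Their ranges have the same length, so they are equal.

If $g$ has non-zero height, then the row of $R$ is bi-infinite and periodic, contradicting Lemma~\ref{lem:valid}. So $g=(f,0)$. Suppose $f$ is non-trivial, and let $n+\frac12$ be the lowest point of its support. Since $g$ preserves $Q(R)$, both $n$ and $n+1$ are in the range. Now $g$ fixes each vertex of $x(R)$ of height $n$ and moves all its children. But $g$ preserves digits, and siblings have distinct digits. Hence $g=1$.

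\emph{Mixing.} By Proposition~\ref{prop:closing}, we may assume that the patterns $p_1,\dots,p_r$ are sealed, on tetrahedra $Q_1,\dots,Q_r$ with at most $\ell$ levels each.

Note first that $p_k$ extends to a sealed pattern on every finite tetrahedron that contains $Q_k$ and has more than $\ell$ additional levels at each end. To see this, apply Lemma~\ref{lem:build} with a row whose only window is the interval of heights of $Q_k$, and give digit $2$ to the roots of $Q_k$. A valid such row exists by (V2).

Let $g_1,\dots,g_r\in G$. Enlarge the interval of heights of each $g_kQ_k$ by $\ell+r^2$ on both sides, and consider the maximal intervals in the union. Each has at most $r(3\ell+2r^2)$ elements. For $k\ne l$, there is at most one height at which the lower roots of $g_kQ_k$ and $g_lQ_l$ have ancestors that are distinct siblings. The same holds for the upper roots. Shorten each maximal interval by less than $r^2$ at each end, so that its lower end avoids the heights of the first kind and its upper end avoids those of the second kind.

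Take these intervals as the windows of a valid bi-infinite row without flags. Let $Q_k'$ be the tetrahedron over a window that contains $g_kQ_k$. Its diameter is bounded in terms of $r$ and $\ell$, so the $Q_k'$ are distinct once the $g_k$ are far enough apart. No two of their roots are distinct siblings, so we can give all these roots the digit $2$. The $Q_k'$ are then distinct holes. Fill $Q_k'$ with a sealed extension of $g_kp_k$, and fill the other holes arbitrarily. By Lemma~\ref{lem:build} we obtain a configuration containing every $g_kp_k$.
\end{proof}

\begin{thm}[= Theorem~\ref{thm:min}]\label{thm:min2}
There is a minimal strongly aperiodic SFT on $\lamp$.
\end{thm}
\begin{proof}
The SFT $\Xmin$ is non-empty by Lemma~\ref{lem:counter}, and minimal by Proposition~\ref{prop:recurrent}. An element of height $n$ changes $z$ to $z-n$, and the element $(f,0)$ changes $\omega$ to $\omega f^{-1}$. So $G$ acts freely, and Lemma~\ref{lem:index} applies.
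\end{proof}

\begin{thm}[= Theorem~\ref{thm:cover}]\label{thm:cover2}
Let $F=\Z/2$, and let $Y$ be a sofic $\Z$-shift. Then $\phi^*(Y)$ has an SFT cover with fibres of bounded size. For $Y=\{0,1\}^\Z$ there is a $32$-to-$1$ SFT cover.
\end{thm}
\begin{proof}
Every sofic $\Z$-shift has a right-resolving presentation, which gives an SFT cover with fibres of bounded size~\cite{lm}. So we may assume that $Y$ is an SFT. Reading symbols in pairs, the $G$-system $\phi^*(Y)$ is the pullback under the height map of a $\Z$-SFT $Y'$, whose alphabet we embed in $\{0,1\}^k$.

Take the product of $k$ copies of the SFT of Lemma~\ref{lem:potential}, and forbid the forbidden words of $Y'$ along ascending paths. This is a $G$-SFT with a $4^k$-to-$1$ map onto $\phi^*(Y)$. Lemma~\ref{lem:index} gives a cover on $\lamp$ with fibres of size $2\cdot4^k$. For the binary full shift, $k=2$.
\end{proof}

\section{Open questions}
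The holes of $\Xmix$ are optional, so $\Xmix$ is not minimal. The SFT $\Xmin$ factors onto an odometer, so it is not mixing. Combining the constructions would seem to require regions that dictate the contents of their islands.

\begin{question}
Is there a strongly aperiodic SFT on $\lamp$ that is both minimal and topologically mixing?
\end{question}

Our mixing is purely topological. In the configurations built in Theorem~\ref{thm:mix2}, almost all heights lie outside the windows.

\begin{question}
Is there a strongly aperiodic SFT on $\lamp$ that carries a mixing invariant measure of full support?
\end{question}

Proposition~\ref{prop:frame} uses the branching of both trees, so it does not apply directly to horocyclic products in which one factor is a hyperbolic plane.

\begin{question}
Does the Baumslag--Solitar group $\mathrm{BS}(1,2)$ admit a topologically mixing strongly aperiodic SFT?
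\end{question}

\begin{thebibliography}{99}
\bibitem{bs0} L.~Bartholdi and V.~Salo, \emph{Simulations and the lamplighter group}, arXiv:2010.14299.
\bibitem{bs} L.~Bartholdi and V.~Salo, \emph{Shifts on the lamplighter group}, arXiv:2402.14508.
\bibitem{cp} D.~Carroll and A.~Penland, \emph{Periodic points on shifts of finite type and commensurability invariants of groups}, arXiv:1502.03195.
\bibitem{cohen} D.~B.~Cohen, \emph{Lamplighters admit weakly aperiodic SFTs}, Groups Geom. Dyn. \textbf{14} (2020), 1241--1252.
\bibitem{cgs} K.~Culik~II, J.~Gruska and A.~Salomaa, \emph{Systolic trellis automata~I}, Internat. J. Comput. Math. \textbf{15} (1984).
\bibitem{dr} B.~Durand and A.~Romashchenko, \emph{The expressiveness of quasiperiodic and minimal shifts of finite type}, Ergodic Theory Dynam. Systems \textbf{41} (2021).
\bibitem{drs} B.~Durand, A.~Romashchenko and A.~Shen, \emph{Fixed-point tile sets and their applications}, J. Comput. System Sci. \textbf{78} (2012), 731--764.
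\bibitem{gs} S.~Gangloff and M.~Sablik, \emph{Quantified block gluing for multidimensional subshifts of finite type: aperiodicity and entropy}, J. Anal. Math. \textbf{144} (2021).
\bibitem{kari} J.~Kari, \emph{The nilpotency problem of one-dimensional cellular automata}, SIAM J. Comput. \textbf{21} (1992), 571--586.
\bibitem{lm} D.~Lind and B.~Marcus, \emph{An introduction to symbolic dynamics and coding}, Cambridge University Press, 1995.
\bibitem{shamir} A.~Shamir, \emph{How to share a secret}, Comm. ACM \textbf{22} (1979), 612--613.
\end{thebibliography}

\end{document}
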